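\documentclass{amsart}
\usepackage[text={152mm,240mm},centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[Automorphism orbits on quiver varieties]{Automorphism orbits on quiver varieties and the Bocklandt--Le Bruyn conjecture}
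\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma\subset\SL_2(\C)$ be a finite group and let $O_\tau$ be a deformation of $\C[x,y]^\Gamma$. For cyclic $\Gamma$ and regular $\tau$, the triangular automorphisms of $O_\tau$ are known to act transitively on each of the quiver varieties that parametrize its ideals. We prove that for \emph{every} $\tau$ their orbits are the symplectic leaves. When $O_\tau$ is noncommutative, the action is infinitely transitive, simultaneously on any family of non-isomorphic leaves. For non-cyclic $\Gamma$ we show that transitivity fails even for the full automorphism group of the variety, so the conjecture of Bocklandt and Le Bruyn is false in general. On the other hand, we prove that conjecture for the Nakajima varieties of an \emph{arbitrary} quiver, provided that every vertex is framed, and framed at least twice if it meets a loop or a multiple edge. This includes the Gibbons--Hermsen spaces of all ranks $\ge2$.
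\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite subgroup of $\SL_2(\C)$, with irreducible representations $\U_i$ $(i\in I)$, where $\U_0$ is trivial. Let $Q_\Gamma$ be its McKay quiver and $\delta$ the minimal positive imaginary root. Crawley-Boevey and Holland \cite{CBH} attached to each $\tau\in\C^I$ a filtered deformation $O_\tau$ of $\C[x,y]^\Gamma$. It is noncommutative exactly when $\sigma:=\tau\cdot\delta$ is nonzero. One calls $\tau$ \emph{regular} if it is orthogonal to no root. For such $\tau$, the right ideal classes of $O_\tau$ are parametrized by the quiver varieties $\M^\tau(V,W)$ with $\dim W=1$ (see \cite{BGK}).

Suppose that $\Gamma\cong\Z_m$, $m\ge1$. A point of $\M^\tau(V,\U_k)$ is then represented by operators $X$ and $Y$ of degrees $-1$ and $1$ on a $\Z_m$-graded space $V$, together with $v\in V_k$ and $w\in V_k^*$, such that
\begin{equation}\label{CM}
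XY-YX+\mathcal T=vw .
\end{equation}
Here $\mathcal T$ acts on $V_i$ by $\tau_i$. Let $G$ be the group generated by the transformations
\begin{equation}\label{gens}
(X,Y)\mapsto (X,Y+f(X)),\qquad (X,Y)\mapsto(X+f(Y),Y),\qquad f\in t^{m-1}\C[t^m].
\end{equation}
Adding the scalings $\theta_\lambda:(X,Y)\mapsto(\lambda X,\lambda^{-1}Y)$ gives a group $G_\Gamma$, which also acts on $O_\tau$. The parametrization of ideals is $G_\Gamma$-equivariant \cite{E}.

For regular $\tau$, each $\M^\tau(V,\U_k)$ is a single orbit. This was proved by Berest and Wilson \cite{BW} for $m=1$, by Chen, Eshmatov, Eshmatov and Futorny \cite[Theorem 1.1]{CEEF1} for $m=2$, and by Chen, Eshmatov, Eshmatov and Tikaradze \cite{CEET} for all $m$. It underlies the recent classification \cite{CEEF2} of the domains Morita equivalent to $O_\tau$. For other $\tau$ the affine variety $\M^\tau(V,\U_k)$ is in general singular, with several symplectic leaves (see \cite{BMS}). Our first result removes all conditions on the parameter.

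\begin{theorem}\label{th1}
Let $\Gamma\cong\Z_m$. For all $\tau$, $V$ and $k$, the orbits of $G$, and those of $G_\Gamma$, on $\M^\tau(V,\U_k)$ are precisely its symplectic leaves.
\end{theorem}

Next we determine the orbits on tuples of points. Write $\M^\tau_\reg$ for the open set of simple representations in $\M^\tau$. If $\sigma\neq0$, every leaf is equivariantly identified with some $\M^\tau_\reg(V',\U_k)$. If $\tau$ is regular, then $\M^\tau_\reg=\M^\tau$.

\begin{theorem}\label{th2}
Let $\Gamma\cong\Z_m$ and $\sigma\ne0$. Let $L_j=\M^\tau_\reg(V^{(j)},\U_{k_j})$, $1\le j\le q$, have positive dimension.
\begin{enumerate}
\item[(a)] Suppose that no two $L_j$ are isomorphic as $G$-varieties. Let $(z_1,\dots,z_N)$ and $(z'_1,\dots,z'_N)$ be tuples of distinct points of $\bigsqcup_jL_j$ such that, for each $l$, the points $z_l$ and $z_l'$ lie in the same $L_j$. Then some $g\in G$ satisfies $gz_l=z_l'$ for all $l$.
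\item[(b)] The hypothesis of (a) holds if the $k_j$ are equal and the $V^{(j)}$ are pairwise non-isomorphic.
\end{enumerate}
\end{theorem}

For $m=1$ this was conjectured by Berest, Eshmatov and Eshmatov \cite{BEE}, who established double transitivity, and it was proved by Kuyumzhiyan \cite{Ku}. By the equivariant bijection of \cite{E}, we obtain:

\begin{corollary}
Let $\Gamma$ be cyclic and $\tau$ regular. If a right ideal class of $O_\tau$ is not fixed by $G_\Gamma$, then $G_\Gamma$ acts $N$-transitively on its orbit for every $N$. In particular, its stabilizer is a maximal subgroup of $G_\Gamma$.
\end{corollary}

The theorems of \cite{CEEF1,CEET} are cases of a conjecture of Bocklandt and Le Bruyn (\cite[Conjecture 5.8]{BL}; see also \cite[Conjecture 1]{CEET}). It concerns the path algebra of a double quiver with formal traces adjoined, and the group of its automorphisms that preserve the vertices, the trace and the moment element. This group acts on quiver varieties by algebraic automorphisms. The conjecture predicts that the action is transitive, at least when all points of the variety are simple representations. We show that it fails for every non-cyclic $\Gamma$.

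\begin{theorem}\label{th3}
Let $\Gamma$ be non-cyclic. For every $\tau$, the group of all automorphisms of the surface $\M^\tau(\C\Gamma,\U_0)$ is a linear algebraic group of dimension at most one. Hence the Bocklandt--Le Bruyn conjecture is false, even for regular $\tau$.
\end{theorem}

In type $D$ the automorphisms of these surfaces were studied by Castellan \cite{Ca}. Our proof covers types $D$ and $E$ together, by the classical method of boundary divisors \cite{DG}.

The conjecture becomes true, for every quiver, once the framing is large enough. Let $G(Q,W)$ be the group of tame symplectic automorphisms of the framed path algebra, defined in Section~\ref{tame}. It is a subgroup of the group of Bocklandt and Le Bruyn.

\begin{theorem}\label{th4}
Let $Q$ be any finite quiver. Suppose that $\dim W_i\ge1$ for every vertex $i$, and that $\dim W_i\ge2$ if $i$ is an endpoint of a loop or of a multiple edge. Then, for all $\tau$ and $V$, the variety $\M^\tau_\reg(V,W)$ is empty or a single $G(Q,W)$-orbit. In particular, the conjecture holds for $\M^\tau(V,W)$ whenever all its points are simple, as they are for generic $\tau$.
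\end{theorem}

For the quiver with one loop and $\tau\ne0$, these varieties are the Gibbons--Hermsen spaces of rank $\dim W$. Rank two is the theorem of Bielawski and Pidstrygach \cite[Theorem 8.1]{BP}; see \cite{T} for work on higher rank. Theorem~\ref{th4} also applies to every $\Gamma$ of order at least three, if $W$ contains each irreducible representation. We do not determine all pairs $(Q,W)$ for which the conjecture holds.

Here are the main ideas. As in \cite{CEEF1}, we prove that an orbit is open by showing that Hamiltonians span a cotangent space. As in \cite{CEET}, reflection functors reduce the problem to special dimension vectors. Unlike these papers, we do not try to generate the whole coordinate ring. For Theorem~\ref{th1} we generate it only where $X$ is invertible. An orbit avoiding this locus would degenerate to a smooth $G$-fixed point of another quiver variety, and torus weights rule this out. Theorem~\ref{th2} rests on the irreducibility of a spectral polynomial. For Theorem~\ref{th4} we show that a tangent vector annihilating all Hamiltonians is given by a trace on the path algebra. This trace factors through a deformed preprojective algebra of Dynkin type, which forces it to vanish.

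Section~\ref{sec2} contains the facts about quiver varieties that we need. Sections~\ref{sec3} and~\ref{sec4} establish transitivity on the simple locus for cyclic $\Gamma$, and Section~\ref{sec5} completes the proofs of Theorems~\ref{th1} and~\ref{th2}. Theorems~\ref{th3} and~\ref{th4} are proved in Sections~\ref{sec6} and~\ref{sec7}, which depend only on Section~\ref{sec2}.

\section{Quiver varieties and tame automorphisms}\label{sec2}

\subsection{Generalities}
Let $Q$ be a finite quiver with vertex set $I$, and let $V,W$ be finite-dimensional $I$-graded spaces. For $Q=Q_\Gamma$ we identify a $\Gamma$-module with its graded space of multiplicities. Index a homogeneous basis of $W$ by letters $\mu,\nu,\kappa$, and let $i(\mu)$ be the vertex carrying the index $\mu$. The quiver $Q_\infty$ is obtained from $Q$ by adding a vertex $\infty$ and arrows $v_\mu:\infty\to i(\mu)$.

In the double $\bar Q_\infty$ we write $a^*$ for the arrow opposite to $a$, and $w_\mu:=v_\mu^*$. Put $\epsilon(a)=1$ for the arrows of $Q$ and for the $w_\mu$, and $\epsilon(a^*)=-\epsilon(a)$. An arrow $a$ goes from $t(a)$ to $h(a)$, and paths are composed like operators. We set
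$$F:=\C\bar Q,\qquad \omega:=\sum_{a\in\bar Q}\epsilon(a)aa^*,\qquad \Pi^\tau(Q):=F/(\omega+\tau).$$

Consider the representations of $\bar Q_\infty$ on $\hat V:=V\oplus\C$, with $\C$ placed at $\infty$, that satisfy
\begin{equation}\label{moment}
\sum_{a\in \bar Q_\infty,\ h(a)=i}\epsilon(a)\,aa^*+\tau_i=0\qquad(i\in I).
\end{equation}
The same equation then holds at $\infty$, with $\tau_\infty:=-\tau\cdot\dim V$. The variety $\M^\tau(V,W)$ is their affine quotient by $\prod_i\GL(V_i)$. Its points are the classes of semisimple representations, and its coordinate ring is generated by traces of cycles \cite{LP}. Its Poisson bracket is induced by $\{a_{jk},a^*_{lp}\}=\epsilon(a)\delta_{jp}\delta_{kl}$.

Let $\alpha=(1,\dim V)$ be the dimension vector of $\hat V$, and let $\gamma_i$ be the coordinate vectors. Put
$$(\alpha,\beta):=2\sum_i\alpha_i\beta_i-\sum_{a\in\bar Q_\infty}\alpha_{t(a)}\beta_{h(a)},\qquad p(\beta):=1-\tfrac12(\beta,\beta).$$
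We use the following published results, which apply to $Q_\infty$ as well as to $Q$.

\begin{theorem}\label{known}
\begin{enumerate}
\item[(a)] \cite{CB} The algebra $\Pi^\tau$ has a representation of dimension $\beta$ for each positive root $\beta$ with $\tau\cdot\beta=0$.
\item[(b)] \cite[Theorem 1.2]{CB} If it has a simple representation of dimension $\beta$, then $\beta$ is such a root, and $p(\beta)>\sum_j p(\beta_j)$ for every decomposition of $\beta$ into two or more such roots. The quiver variety is then irreducible of dimension $2p(\beta)$, and its simple locus is smooth and symplectic.
\item[(c)] \cite[Theorem 1.9]{BS} Two semisimple representations lie in the same symplectic leaf if and only if they have the same type, that is, their distinct simple summands can be matched so that dimension vectors and multiplicities agree.
\end{enumerate}
\end{theorem}

Now let $\hat V$ be a simple solution of \eqref{moment}. Let $N$ be any $F$-module of finite dimension vector $\beta$, regarded as a representation of $\bar Q_\infty$ with $N_\infty=0$. The spaces
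$$C':=\bigoplus_{a\in\bar Q_\infty}\Hom(N_{t(a)},\hat V_{h(a)}),\qquad C:=\bigoplus_{a\in\bar Q_\infty}\Hom(\hat V_{t(a)},N_{h(a)})$$
are dual under $\Omega(\eta',\eta):=\sum_a\epsilon(a)\Tr(\eta'_a\eta_{a^*})$. Let $B'\subset C'$ and $B\subset C$ consist of the families $(a\varphi'-\varphi'a)_a$ and $(a\varphi-\varphi a)_a$, where $\varphi':N\to V$ and $\varphi:V\to N$ are graded linear maps.

\begin{lemma}\label{ext}
We have $\dim B+\dim B'-\dim C=(\alpha,\beta)$. Moreover, $B'\perp B$ if and only if $\omega+\tau$ vanishes on $N_i$ whenever $V_i\ne0$. In particular, $(\alpha,\beta)\le0$ if $N$ is a $\Pi^\tau(Q)$-module.
\end{lemma}

\begin{proof}
There are no nonzero homomorphisms between $\hat V$ and $N$ in either direction. Thus $\dim B=\dim B'=\sum_i\alpha_i\beta_i$, which gives the first claim. In the expansion of $\Omega(a\varphi'-\varphi'a,\,a\varphi-\varphi a)$, the terms with one arrow acting on $N$ and one on $\hat V$ cancel under $a\leftrightarrow a^*$. By \eqref{moment}, what remains is $-\Tr(\varphi'(\omega+\tau)\varphi)$.
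\end{proof}

\subsection{The group $G(Q,W)$}\label{tame}
Call a cycle $c$ in $\bar Q_\infty$ \emph{one-way} if it does not contain two opposite arrows $a,a^*$. The Hamiltonian flow of $\Tr\,c$ adds to each $a^*$ a multiple of the cyclic derivative $\partial c/\partial a$, and it fixes the arrows of $c$. It is therefore induced by a $\C$-action on $\C\bar Q_\infty$ fixing the vertices and the moment element. We let $G(Q,W)$ be generated by these actions and by the scalings $(v_\mu,w_\mu)\mapsto(\lambda v_\mu,\lambda^{-1}w_\mu)$, whose Hamiltonians are $w_\mu v_\mu$.

This group respects direct sums and simplicity, so it preserves the symplectic leaves. For the cyclic quiver with $\dim W=1$, the one-way cycles give the functions $\Tr X^{km}$ and $\Tr Y^{km}$, up to a factor, and we recover the action of $G$.

We use the flexibility argument of \cite{CEEF1} in the following form.

\begin{lemma}\label{flex}
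Let a group act on an irreducible smooth symplectic variety, and suppose that it is generated by algebraic Hamiltonian actions of $\C$ and $\C^*$. Then its orbits are irreducible, smooth and locally closed, and at most one is open. Let $R$ be the Poisson algebra generated by the Hamiltonians. If the differentials of $R$ span the cotangent space at $z$, then the orbit of $z$ is open.
\end{lemma}

\begin{proof}
For the first statement see \cite[Section 1]{AFKKZ}. The functions whose Hamiltonian vector fields are tangent to a given orbit form a Poisson algebra, which contains $R$.
\end{proof}

\subsection{Reflection functors}
Let $\mathbf W$ be the group generated by the reflections $s_i$ at the loop-free vertices $i\in I$. It acts on dimension vectors and on parameters by $s_i\alpha=\alpha-(\alpha,\gamma_i)\gamma_i$ and $(s_i\tau)_j=\tau_j-(\gamma_i,\gamma_j)\tau_i$. For cyclic quivers and regular $\tau$, the next lemma is in \cite{CEET}.

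\begin{lemma}\label{refl}
Suppose that $\M^\tau_\reg(V,W)\neq\emptyset$. If $i$ is loop-free and $\tau_i\ne0$, then the simple loci for $(\tau,\alpha)$ and $(s_i\tau,s_i\alpha)$ are $G(Q,W)$-equivariantly isomorphic. By a sequence of such reflections one can achieve
\begin{equation}\label{dominant}
(\alpha,\gamma_i)\le0\quad\text{for all } i\in I .
\end{equation}
\end{lemma}

\begin{proof}
Put $\tilde V=\bigoplus_{h(a)=i}\hat V_{t(a)}$, and consider the maps $\pi=(\epsilon(a)a):\tilde V\to V_i$ and $\iota=(a^*):V_i\to\tilde V$. The equation at $i$ is $\pi\iota=-\tau_i$. The moment map $\iota\pi$ identifies the reduction of the space of pairs $(\pi,\iota)$ by $\GL(V_i)$ with a coadjoint orbit of $\GL(\tilde V)$. This orbit consists of the semisimple operators with eigenvalue $-\tau_i$ of multiplicity $\alpha_i$ and all other eigenvalues zero. Adding the scalar $\tau_i$ is an equivariant Poisson isomorphism onto the analogous orbit for $(s_i\tau,s_i\alpha)$. Reducing at the other vertices, we get a Poisson isomorphism of quiver varieties. It is induced by the equivalence of categories of \cite[Theorem 5.1]{CBH}, so it preserves simplicity.

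A one-way cycle involves only off-diagonal blocks of $\iota\pi$, so its trace is unchanged. The functions $w_\mu v_\mu$ change by constants. This proves equivariance.

If $(\alpha,\gamma_i)>0$, then $i$ is loop-free, and $\tau_i\ne0$ by Lemma~\ref{ext} applied to the one-dimensional module at $i$. The reflection at $i$ lowers $\dim V$, so after finitely many steps we reach \eqref{dominant}.
\end{proof}

\section{Generating set on the locus where $X$ is invertible}\label{sec3}

In Sections~\ref{sec3}--\ref{sec5} we take $\Gamma\cong\Z_m$. After renumbering the vertices, the framing is at $0$. Write $\CC_n^\tau$ for the variety with $\dim V=n\delta$, and $\CC^\tau_{n,\reg}$ for its simple locus. Note that $p(1,n\delta)=n$.

\begin{lemma}\label{reduce}
Every non-empty $\M^\tau_\reg(V,\U_0)$ is $G$-isomorphic to $\CC^{u\tau}_{n,\reg}$, for some $u\in\mathbf W$ with $u\alpha=(1,n\delta)$. If $\sigma=0$, then $n=0$.
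\end{lemma}

\begin{proof}
Assume \eqref{dominant}. The integers $(\alpha,\gamma_i)=2\alpha_i-\alpha_{i-1}-\alpha_{i+1}-\delta_{i0}$ add up to $-1$, so they equal $-\delta_{ij}$ for some $j$. Multiplying by $i$ and summing modulo $m$ gives $j=0$. Hence all $\alpha_i$, $i\in I$, are equal. Reflections preserve $\sigma$. If $\sigma=0$ and $n\geq1$, the decomposition $\alpha=\gamma_\infty+\delta+\dots+\delta$ contradicts Theorem~\ref{known}(b).
\end{proof}

\emph{Until Section~\ref{proof1} we assume that $\sigma\ne0$.} On $\CC^\tau_n$ put
$$U:=X^m|_{V_0},\qquad H:=Y^m|_{V_0},\qquad D:=XY|_{V_0},\qquad a_k:=\Tr\,U^k,\qquad b_k:=\Tr\,H^k .$$
The group $G$ is generated by the flows of the $a_k$ and $b_k$ with $k\ge1$.

Let $\CC_n^\circ\subset\CC_n^\tau$ be the locus where $X$ is invertible. Its points are simple. Indeed, a subrepresentation or quotient vanishing at $\infty$ has dimension $r\delta$, and the trace of \eqref{CM} gives $r\sigma=0$.

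On $\CC_n^\circ$ identify $V_i$ with $V_0$ by means of $X^i$, for $0\le i<m$. Put $c_0=0$, $c_i=\tau_1+\dots+\tau_i$, and $P(t)=\prod_{i=0}^{m-1}(t-c_i)$. The equations at the vertices $i\ne0$ say that $XY|_{V_i}=D-c_i$. So $\CC_n^\circ$ is the space of conjugacy classes of quadruples $(U,D,v,w)$ with $U$ invertible and
\begin{equation}\label{trig}
D-U^{-1}DU=vw-\sigma .
\end{equation}
In these terms $H=U^{-1}P(D)$, and the first family in \eqref{gens} acts by $D\mapsto D+h(U)$ with $h\in t\,\C[t]$.

Let $\OO_d$ be the algebra generated by the functions $\Tr\,b$ and $wbv$, where $b$ is a word in $U^{\pm1}$ and $D$ with at most $d$ letters $D$. Put $\OO_{-1}=\C$. The union of these algebras is $\OO(\CC_n^\circ)$.

\begin{lemma}\label{filtr}
If $b$ has degree $j$ in $U$ and degree $d$ in $D$, then
$$\Tr\,b\equiv\Tr(U^jD^d),\qquad wbv\equiv\sigma\,\Tr(U^jD^d)$$
modulo the subspace $\OO_{d-1}$.
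\end{lemma}

\begin{proof}
Put $E=vw-\sigma$, so that $UD-DU=UE$. Reordering the letters of $b$ therefore changes $\Tr\,b$ and $wbv$ by elements of $\OO_{d-1}$. Since $D-E=U^{-1}DU$, we also have
$$0=\Tr(U^jD^{d+1})-\Tr\big(U^j(D-E)^{d+1}\big)\equiv(d+1)\big(wU^jD^dv-\sigma\Tr(U^jD^d)\big).\qedhere$$
\end{proof}

\begin{proposition}\label{open}
The set $\CC_n^\circ$ lies in a single $G$-orbit, which is open.
\end{proposition}

\begin{proof}
Fix $z\in\CC_n^\circ$, and let $R$ be the Poisson algebra generated by the $a_k$ and $b_k$. Call a function \emph{good} if its differential at $z$ agrees with that of an element of $R$. Good functions form an algebra. By Lemma~\ref{flex} it suffices to show that all functions are good.

The derivations $\{a_k,\cdot\}$ are locally nilpotent and preserve $R$. Hence
\begin{equation}\label{shift}
\Tr\big(U^{-1}P(D+h(U))\big)^l
\end{equation}
lies in $R$ for all $h\in t\,\C[t]$. Let $\chi$ be the characteristic polynomial of $U$ at $z$. As $\chi(0)\ne0$, every Laurent polynomial is congruent modulo $\chi^2$ to an element of $t\,\C[t]$. The matrix function $\chi(U)^2$ vanishes to second order at $z$. So \eqref{shift} is good for every Laurent polynomial $h$.

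Take $h=\lambda(1+\lambda' t^{j+l})$, where $j\in\Z$ and $lm>d$. The coefficient of $\lambda^{lm-d}\lambda'$ in \eqref{shift} is good. By Lemma~\ref{filtr} it is congruent to $(lm-d)\binom{lm}{d}\Tr(U^jD^d)$ modulo $\OO_{d-1}$. By the same lemma and induction on $d$, all of $\OO_d$ is good.
\end{proof}

\section{Transitivity of the $G$-action on the simple locus}\label{sec4}

It remains to move an arbitrary simple point into $\CC_n^\circ$.

\subsection{Nilpotent points}

\begin{lemma}\label{finite}
There are only finitely many points of $\CC_r^\tau$ at which both $X$ and $Y$ are nilpotent.
\end{lemma}

\begin{proof}
These points are defined by \eqref{CM} and by the vanishing of all $a_k$ and $b_k$. Filter the invariant functions by degree and pass to leading terms. It then suffices to show that all homogeneous invariants of positive degree vanish when $X,Y$ are nilpotent and $XY-YX=vw$. Two matrices whose commutator has rank at most one are simultaneously triangularizable \cite{Gu}. So every non-empty word in $X,Y$ is nilpotent, and $wbv=\Tr(b[X,Y])=0$ for every word $b$. Thus the traces of all cycles of positive length vanish.
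\end{proof}

\begin{lemma}\label{nofix}
Let $r\ge1$ and $z\in\CC^\tau_{r,\reg}$. Then $X$ is not nilpotent at some point of $Gz$.
\end{lemma}

\begin{proof}
Suppose the contrary. At each point of $Gz$ the matrix $X+\lambda Y^{2m-1}$ is nilpotent for all $\lambda$, so $Y$ is nilpotent as well. By Lemma~\ref{finite} the irreducible set $Gz$ is a point. In particular $da_1(z)=0$. The same lemma shows that $z$ is fixed by the torus $\{\theta_\lambda\}$.

Choose $2r$ local coordinates at $z$ that are homogeneous for this torus. Their weights are divisible by $m$, because for $\zeta^m=1$ the map $\theta_\zeta$ is a graded change of basis. The functions $a_k$ and $b_k$ have weights $km$ and $-km$, and $z$ is an isolated common zero of $a_1,\dots,a_r,b_1,\dots,b_r$.

Let $Z_+$ be the germ on which the coordinates of negative weight vanish, and define $Z_-$ symmetrically. All $b_k$ vanish on $Z_+$, so $\dim Z_+\le r$. Likewise $\dim Z_-\le r$. Hence no weight is zero, and $\dim Z_+=r$. Fewer than $r$ functions cannot cut out a point of $Z_+$, so $a_1|_{Z_+}\ne0$. But this restriction is a series of weight $m$ in variables of weight at least $m$, and is therefore linear. This contradicts $da_1(z)=0$.
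\end{proof}

\subsection{Degeneration of an orbit}

\begin{proposition}\label{trans}
The group $G$ acts transitively on $\CC^\tau_{n,\reg}$.
\end{proposition}

\begin{proof}
Let $\mathbf O$ be the set of all quadruples on $V$ representing the points of a given orbit. By Proposition~\ref{open}, we must show that $X$ is invertible somewhere on $\mathbf O$. Suppose not, and choose $z\in\mathbf O$ for which the generalized kernel $V'$ of $X$ has the least possible dimension. Let $V''$ be its $X$-stable complement. Both spaces are graded, and $X$ is invertible on $V''$, so $\dim V'=r\delta$ with $r\ge1$. We now keep this decomposition fixed, and let $\pi$ be the projection onto $V'$.

Consider a quadruple in $\mathbf O$ for which $X=X'\oplus X''$ is block diagonal, with $X''$ invertible and sharing no eigenvalue with $X'$. Its corner $(X',\pi Y\pi,\pi v,w\pi)$ solves \eqref{CM} on $V'$. We call such a corner an \emph{$X$-part}, and define \emph{$Y$-parts} symmetrically. Let $\Sigma_X$ and $\Sigma_Y$ be the Zariski closures of the sets of all $X$-parts and of all $Y$-parts. The first family in \eqref{gens} preserves $\Sigma_X$, and the second preserves $\Sigma_Y$.

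We claim that $\Sigma_X=\Sigma_Y$. Take a quadruple giving an $X$-part. Let $\chi$ be the characteristic polynomial of $X'^m$, and let $f(t)=t^{m-1}\chi(t^m)$. The spectra of $X'$ and $X''$ are disjoint and stable under the $m$-th roots of unity. Hence $f(X')=0$ and $f(X'')$ is invertible.

Put $Y_\lambda=Y+\lambda f(X)$ and let $\lambda\to\infty$. Let $\pi_\lambda$ be the spectral projection of $Y_\lambda/\lambda$ for a small disc centred at $0$. It is graded, and $\pi_\lambda=\pi+O(\lambda^{-1})$. The graded operator
$$g_\lambda:=\pi\pi_\lambda+(1-\pi)(1-\pi_\lambda)=1+O(\lambda^{-1})$$
conjugates $\pi_\lambda$ to $\pi$. So for large $\lambda$ the corner of $g_\lambda\cdot(X,Y_\lambda,v,w)$ is a $Y$-part. Since $\pi f(X)=f(X)\pi=0$, we have
$$\lambda\,\pi g_\lambda f(X)g_\lambda^{-1}\pi=\lambda\,\pi(g_\lambda-1)f(X)(g_\lambda^{-1}-1)\pi=O(\lambda^{-1}).$$
Hence these $Y$-parts converge to the given $X$-part. This proves $\Sigma_X\subset\Sigma_Y$, and the other inclusion is symmetric.

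Thus $\Sigma_X$ is $G$-stable. By the minimality of $\dim V'$, the operator $X'$ is nilpotent for every $X$-part, and so on all of $\Sigma_X$. This contradicts Lemma~\ref{nofix}, provided that the $X$-part $z'$ of $z$ is simple.

Let $N\subset V'$ be a subrepresentation of $z'$ that vanishes at $\infty$, so that $wN=0$. The block $Y_{21}:V'\to V''$ of $Y$ satisfies $X''Y_{21}-Y_{21}X'=(1-\pi)vw\pi$. Its restriction to $N$ thus intertwines a nilpotent operator with an invertible one, and must vanish. So $N$ is a subrepresentation of $z$, and $N=0$. The transposed argument excludes quotients vanishing at $\infty$. Hence $z'$ is simple.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{sec5}

\subsection{The spectral polynomial}
Call $z\in\CC_n^\circ$ \emph{generic} if $U$ has distinct eigenvalues $u_1,\dots,u_n$. Diagonalize $U$. Then \eqref{trig} gives $v_jw_j=\sigma$, and after normalizing $v_j=1$ we find
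$$D_{jk}=\frac{\sigma u_j}{u_j-u_k}\quad(j\ne k).$$
The entries $p_j:=D_{jj}$ are arbitrary. The pairs $(u_j,p_j)$ determine $z$ and are local coordinates; they are a form of the usual Calogero--Moser coordinates (cf.\ \cite{CS}). By interpolation, $G$ can add any diagonal matrix $\mathbf t=\mathrm{diag}(t_1,\dots,t_n)$ to $D$. The eigenvalues of $H$ at the resulting point are the roots in $\eta$ of
$$\Phi_z(\mathbf t,\eta):=\det\big(P(D+\mathbf t)-\eta U\big).$$

\begin{lemma}\label{irred}
For generic $z$ and $n\ge1$, the polynomials $\det(D+\mathbf t-c)$, $c\in\C$, and $\Phi_z(\mathbf t,\eta)$ are irreducible.
\end{lemma}

\begin{proof}
The first polynomial has degree one in each $t_j$, so a factorization would partition the variables. If $t_j$ and $t_k$ were in different parts, the coefficient of $\prod_{l\ne j,k}t_l$ would factor accordingly. But this coefficient is $(t_j+p_j-c)(t_k+p_k-c)-D_{jk}D_{kj}$, and $D_{jk}D_{kj}\ne0$.

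Give $t_j$ degree $1$ and $\eta$ degree $m$. The leading form of $\Phi_z$ is $\prod_j(t_j^m-\eta u_j)$, a product of irreducibles. Suppose that $\Phi_z=\Phi_1\Phi_2$ nontrivially. The leading forms of $\Phi_1$ and $\Phi_2$ then partition the indices $j$ into two non-empty sets. By the Cauchy--Binet formula, every minor of $P(D+\mathbf t)$ has degree at most $m$ in $t_j$, and hence so does $\Phi_z$. Thus each $t_j$ occurs in only one of $\Phi_1,\Phi_2$. This is impossible, because $\Phi_z(\mathbf t,0)$ has the irreducible factor $\det(D+\mathbf t)$, which involves every $t_j$.
\end{proof}

\subsection{Separation of points}
We now consider simple points of several spaces $\CC_n^\tau$ with $n\geq1$ and a common value of $\sigma$. Call two such points $z,z'$ \emph{separable} if, for some $g\in G$, the matrices $U(gz)$ and $U(gz')$ have no common eigenvalue. Separating spectra and then interpolating is also the strategy used for $m=1$ in \cite{BEE,Ku}.

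\begin{proposition}\label{sepopen}
A tuple of pairwise separable points has an open $G$-orbit in the product of the corresponding simple loci.
\end{proposition}

\begin{proof}
The orbit is irreducible, and by Proposition~\ref{trans} it projects onto each factor. So it contains a tuple of generic points whose eigenvalues $u_j$, taken all together, are distinct. The group $G$ can then change all the $p_j$ independently.

On each factor, for fixed $u$, the leading forms of $b_1,\dots,b_n$ in the variables $p_j$ are $\sum_j(p_j^m/u_j)^k$. They are algebraically independent. So for a general choice of all the $p_j$, the eigenvalues $\eta_j$ of all the matrices $H$ are distinct, and the $u_j,\eta_j$ are local coordinates on the product. The Hamiltonians of the diagonal action are the power sums $\sum u_j^k$ and $\sum\eta_j^k$ over all factors. Their differentials span the cotangent space by Vandermonde's formula, and Lemma~\ref{flex} applies.
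\end{proof}

Let $\mathbf W_0\subset\mathbf W$ be generated by $s_1,\dots,s_{m-1}$. This group fixes $(1,n\delta)$. A parameter $\tau$ is determined by $\sigma$ and by the sequence $(c_0,\dots,c_{m-1})$ up to translation, and $s_i$ interchanges $c_{i-1}$ and $c_i$.

\begin{proposition}\label{insep}
If $z\in\CC^\tau_{n,\reg}$ and $z'\in\CC^{\tau'}_{n',\reg}$ are not separable, then $n=n'$ and $\tau'\in\mathbf W_0\tau$. If moreover $\tau=\tau'$, then $z=z'$.
\end{proposition}

\begin{proof}
We mark the data of $z'$ with primes. First, $H$ and $H'$ have a common eigenvalue at every point of the orbit of $(z,z')$. Otherwise, at some point their spectra are disjoint and one of them, say $H'$, is invertible. Let $\chi$ be the characteristic polynomial of $H$ and $f(t)=t^{m-1}\chi(t^m)$. At the vertex $0$ we have $f(Y)^m=0$, while $f(Y')^m$ is invertible. So $X\mapsto X+\lambda f(Y)$ separates the two points for large $\lambda$, a contradiction.

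As in the previous proof, we may assume that $z$ and $z'$ are generic. Number the eigenvalues so that $u_j=u_j'$ for $j\le l$, with no other coincidences. The group $G$ can add any diagonal matrices $\mathbf t,\mathbf t'$ to $D,D'$, subject only to $t_j=t_j'$ for $j\le l$. After this identification of variables, the resultant in $\eta$ of $\Phi_z(\mathbf t,\eta)$ and $\Phi_{z'}(\mathbf t',\eta)$ vanishes identically. By Lemma~\ref{irred} the two polynomials are proportional. In particular they involve the same variables, so $n=n'=l$ and $U=U'$.

Now set $\eta=0$ and compare irreducible factors. For some permutation $\varpi$,
$$\det(D+\mathbf t-c_i)=\det(D'+\mathbf t-c'_{\varpi(i)})\qquad(0\le i<m).$$
The coefficient of $\prod_{k\ne j}t_k$ gives $c'_{\varpi(i)}-c_i=p_j'-p_j$ for all $i,j$. Hence $\tau'\in\mathbf W_0\tau$. If $\tau=\tau'$, summing over $i$ gives $p_j'=p_j$, so $z=z'$.
\end{proof}

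\subsection{Proof of Theorem \ref{th2}}
(a) By Lemma~\ref{reduce} we can identify $L_j$ with some $\CC^{\tau^j}_{n_j,\reg}$. If $n_j=n_l$ and $\tau^l\in\mathbf W_0\tau^j$, then $L_j\cong L_l$ by Lemma~\ref{refl}; here a reflection $s_i$ with $\tau_i=0$ fixes the parameter and may be omitted. So, by Proposition~\ref{insep}, any two distinct points of $\bigsqcup_jL_j$ are separable. By Proposition~\ref{sepopen}, the two tuples have open orbits in the same irreducible variety. These orbits coincide.

(b) Let $\phi$ be a $G$-isomorphism between two such varieties, both framed at $0$, with dimension vectors $\alpha$ and $\alpha'$. The orbit of $(z,\phi(z))$ lies in the graph of $\phi$, so it is not open. Lemma~\ref{reduce} and Propositions~\ref{sepopen} and~\ref{insep} then give $u\in\mathbf W$ with $u\alpha=\alpha'$ and $(u\tau)_i=\tau_i$ for all $i\in I$.

Since $\sigma\ne0$, the roots of $Q_\Gamma$ orthogonal to $\tau$ form a finite root system $R_\tau$, and the stabilizer of $\tau$ is its Weyl group. Indeed, extend $c_i$ to all $i\in\Z$ by $c_{i+m}=c_i+\sigma$. The group $\mathbf W$ acts by affine permutations of $\Z$ and preserves $c_0+\dots+c_{m-1}$. So the stabilizer consists of the affine permutations preserving each level set of $c$, and it is generated by the transpositions within these finite sets.

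By Theorem~\ref{known}(a) and Lemma~\ref{ext}, we have $(\alpha,\beta)\le0$ and $(\alpha',\beta)\le0$ for all positive $\beta\in R_\tau$. An orbit of a finite reflection group meets a closed chamber only once, so $\alpha=\alpha'$. \qed

\subsection{Proof of Theorem \ref{th1}}\label{proof1}
Now $\tau$ is arbitrary. The group $G_\Gamma$ preserves types. By Theorem~\ref{known}(c), we must show that $G$ is transitive on the representations of a given type. Each of them has one simple summand that is nonzero at $\infty$. Its other summands are simple $\Pi^\tau(Q_\Gamma)$-modules. By Theorem~\ref{known}(b), such a module either has dimension $\delta$, or is the unique simple module whose dimension is a given real root. Modules of the second kind are fixed by $G$.

If $\sigma\ne0$, the dimension $\delta$ does not occur. The theorem then follows from Lemma~\ref{reduce} and Proposition~\ref{trans}, applied to the framed summand.

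If $\sigma=0$, the framed summand is determined by its dimension vector, by Lemma~\ref{reduce}. Let $\tau'$ be obtained from $\tau$ by adding $1$ to $\tau_0$. Adjoining $v=w=1$ embeds the set of simple modules of dimension $\delta$ equivariantly into $\CC_{1,\reg}^{\tau'}$. By Theorem~\ref{th2}(a) for $\tau'$, any tuple of distinct such modules can be moved to any other of the same length. \qed

\section{Automorphisms in types $D$ and $E$}\label{sec6}

Let $\Gamma$ be non-cyclic and $Z=\M^\tau(\C\Gamma,\U_0)$. Here $\dim V_0=1$, and the trace of \eqref{moment} gives $vw=\sigma$. Eliminating $v$ and $w$ identifies $Z$ with the variety of semisimple $\Pi^{\tau'}(Q_\Gamma)$-modules of dimension $\delta$, where $\tau'$ is obtained by subtracting $\sigma$ from $\tau_0$. We have $\tau'\cdot\delta=0$. By \cite[Sections 1 and 8]{CBH}, the ring $\OO(Z)$ therefore has a filtration with associated graded ring $\C[x,y]^\Gamma$. Since $-1\in\Gamma$, all degrees are even, and we divide them by two.

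\begin{lemma}\label{compl}
The surface $Z$ has a projective completion $\tilde Z$, smooth along its boundary, which is a simple normal crossing divisor. The boundary consists of a curve $E$ and three disjoint non-empty chains of curves of self-intersection at most $-2$, each chain attached to $E$ at one end. The filtration of $\OO(Z)$ is given by the order of the pole along $E$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the Rees algebra of $\OO(Z)$, with homogenizing element $t$ of degree one. Then $\mathrm{Proj}\,\mathcal R$ is a completion of $Z$ by the curve $E=\{t=0\}=\mathbb P^1/\Gamma$, and the pole order along $E$ is the filtration degree.

The variety $\mathrm{Spec}\,\mathcal R$ is smooth along the smooth part $(\C^2\setminus0)/\Gamma$ of the Cartier divisor $t=0$. The group $\C^*$ acts freely on this part, except on three orbits lying over the branch points of $\mathbb P^1\to\mathbb P^1/\Gamma$. A slice to such an orbit has coordinates $(t,y)$, and the nontrivial cyclic stabilizer acts faithfully on each coordinate. So $\mathrm{Proj}\,\mathcal R$ has exactly three singular points on $E$. They are cyclic quotient singularities, at which $E$ is the image of a coordinate axis. Their Hirzebruch--Jung resolutions give $\tilde Z$.
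\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $\phi\in\Aut(Z)$. Choose a shortest sequence of blow-ups at boundary points, $\pi:Z'\to\tilde Z$, such that $\pi'=\phi\pi$ is a morphism. Then $\pi'$ is also a sequence of blow-ups at boundary points.

Suppose that $\pi$ is not an isomorphism, and let $C$ be its last exceptional curve. Then $C^2=-1$, and $C$ meets the rest of the boundary in at most two points. By minimality, $\pi'$ does not contract $C$. Blowing up a point of a normal crossing divisor cannot raise the self-intersection of a component, or lower the number of points in which it meets the others. So $\pi'(C)$ is a boundary component of $\tilde Z$ with self-intersection at least $-1$ and with at most two neighbours. By Lemma~\ref{compl} there is no such component.

Hence $\phi$ and $\phi^{-1}$ extend to $\tilde Z$. They preserve $E$, the only component with three neighbours, and so they preserve the filtration. Thus $\Aut(Z)$ is a closed subgroup of the general linear group of a sufficiently large filtered piece of $\OO(Z)$.

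Its Lie algebra consists of derivations that preserve the filtration. The leading term of a nonzero such derivation is a nonzero homogeneous derivation of $\C[x,y]^\Gamma$ of degree at most zero. Since $\C^2\to\C^2/\Gamma$ is \'etale away from the origin, this term lifts to an invariant vector field on $\C^2$ with constant or linear coefficients. As $\Gamma$ acts irreducibly on $\C^2$, the lift is a multiple of the Euler field. Therefore $\dim\Aut(Z)\le1$, and no orbit of $\Aut(Z)$ on the surface $Z$ is open.
\end{proof}

\section{Transitivity for arbitrary quivers}\label{sec7}

Let $Q$ and $W$ be as in Theorem~\ref{th4}. By Lemma~\ref{refl} we may assume \eqref{dominant}. Let $R$ be the Poisson algebra of functions on $\M^\tau_\reg(V,W)$ generated by the traces of one-way cycles and by the $w_\mu v_\mu$. Fix a point $z$ of this variety and a tangent vector $\xi$ at $z$ with $\xi(R)=0$. By Lemma~\ref{flex}, it suffices to prove that $\xi=0$.

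\subsection{The algebra of symbols}
Let $\A$ be the polynomial ring on symbols $p_{\mu\nu}=[w_\mu pv_\nu]$, where $p$ is a path in $\bar Q$ from $i(\nu)$ to $i(\mu)$. The \emph{length} of such a symbol is the length $|p|$ of $p$. Let $\A_{<\ell}$ be the subalgebra generated by the symbols of length less than $\ell$. With the convention $[e_\infty]=1$, define a biderivation of $\A$ by
\begin{equation}\label{bracket}
\{[b],[b']\}=\sum_{b=b_1ab_2,\ \ b'=b_1'a^*b_2'}\epsilon(a)\,[b_1b_2']\,[b_1'b_2],
\end{equation}
where $a$ runs over the arrows of $\bar Q_\infty$. The evaluation map $\A\to\OO(\M^\tau_\reg)$ takes \eqref{bracket} to the Poisson bracket. Note that
\begin{equation}\label{leading}
\{p_{\mu\nu},q_{\mu'\nu'}\}\equiv\delta_{\nu'\mu}(qp)_{\mu'\nu}-\delta_{\nu\mu'}(pq)_{\mu\nu'}\pmod{\A_{<|p|+|q|}} .
\end{equation}
Up to sign, the right-hand side is the commutator of matrices over $F$.

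Let $\A^0\subset\A$ be the smallest subalgebra that is closed under the bracket and contains the symbols of length $0$ and the symbols $p_{\mu\nu}$ with $\mu\ne\nu$ and $|p|\le2$.

\begin{lemma}\label{inR}
The image of $\A^0$ lies in $R$.
\end{lemma}

\begin{proof}
Each generator is a one-way cycle or some $w_\mu v_\mu$, except for $(aa^*)_{\mu\nu}$ with $\mu\ne\nu$ and $i(\mu)=i(\nu)=h(a)=:i$. If $a$ is not a loop, choose an index $\kappa$ at $t(a)$. Then
$$\{a_{\mu\kappa},a^*_{\kappa\nu}\}=-(aa^*)_{\mu\nu}+\epsilon(a)[w_\mu v_\nu][w_\kappa v_\kappa],$$
which settles this case.

If $a\ne d$ are loops of $\bar Q$ at $i$, then $ad^*$ and $w_\mu da^*v_\nu$ are one-way cycles. The bracket of their traces is a nonzero multiple of $\epsilon(a)w_\mu aa^*v_\nu-\epsilon(d)w_\mu dd^*v_\nu$. So the functions $\epsilon(a)w_\mu aa^*v_\nu$, for the loops $a$ at $i$, are all congruent modulo $R$. Their sum lies in $R$, by \eqref{moment} and the first case. Hence each of them does.
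\end{proof}

Let $\mathfrak l_\ell$ be the space of those linear combinations of symbols of length $\ell$ that lie in $\A^0+\A_{<\ell}$. By \eqref{leading}, the sum $\mathfrak l=\bigoplus_\ell\mathfrak l_\ell$ is closed under the matrix commutator.

\begin{lemma}\label{lie}
The space $\mathfrak l$ contains all $p_{\mu\nu}$ with $\mu\ne\nu$, and all differences $(pq)_{\mu\mu}-(qp)_{\nu\nu}$.
\end{lemma}

\begin{proof}
We prove the first claim by induction on $|p|$, and may assume $|p|\ge3$. If an interior vertex of $p$ carries an index $\kappa\ne\mu,\nu$, then cutting $p=p'p''$ there gives $p_{\mu\nu}=[p'_{\mu\kappa},p''_{\kappa\nu}]$. So suppose that there is no such vertex. As every vertex is framed, $p$ visits only $i(\mu)$ and $i(\nu)$.

If $i(\mu)=i(\nu)=i$, then $p$ is a word in the loops at $i$. Whenever such a word is cut into two shorter words $p'$ and $p''$, we have
$$(p'p''+p''p')_{\mu\nu}=[[p'_{\mu\nu},(e_i)_{\nu\mu}],p''_{\mu\nu}]\in\mathfrak l .$$
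So, on words of length $|p|$, rotation by one letter and rotation by two letters both act as $-1$ modulo $\mathfrak l$. This forces $p_{\mu\nu}\in\mathfrak l$.

If $i(\mu)\ne i(\nu)$, each interior vertex is framed only once, so it meets no loop and no multiple edge. Since $|p|\ge3$, both $i(\mu)$ and $i(\nu)$ occur as interior vertices. Thus $p=aqa$, where $a$ is the unique arrow from $i(\nu)$ to $i(\mu)$, and $2p_{\mu\nu}=[[a_{\mu\nu},q_{\nu\mu}],a_{\mu\nu}]$.

For $\mu\neq\nu$, the difference in the second claim is $[p_{\mu\nu},q_{\nu\mu}]$. Let $\mu=\nu$; we may assume $|p|>0$. Some vertex of $p$ carries an index $\kappa\ne\mu$, because $p$ either leaves $i(\mu)$ or contains a loop there. Cut $p=p'p''$ at this vertex. Then both $(pq)_{\mu\mu}$ and $(qp)_{\mu\mu}$ are congruent to $(p''qp')_{\kappa\kappa}$ modulo $\mathfrak l$.
\end{proof}

\subsection{Derivations attached to traces}
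By a \emph{trace} we mean a linear form $\psi$ on $F$ that vanishes on commutators and on the idempotents $e_i$. Define a derivation $\Delta_\psi$ of $\A$ by
\begin{equation}\label{Delta}
\Delta_\psi[b]=\sum_{b=b_1a\,c\,a^*b_2}\epsilon(a)\,\psi(c)\,[b_1b_2].
\end{equation}
Again $a$ runs over the arrows of $\bar Q_\infty$. For $b=w_\mu pv_\nu$, the arrow $a=w_\mu$ contributes $\delta_{\mu\nu}\psi(p)$. Formula \eqref{Delta} is a contraction of Schedler's necklace cobracket \cite{Sc}. The next lemma reflects its cocycle property, but we check it directly.

\begin{lemma}\label{cocycle}
$\Delta_\psi$ is a derivation of the bracket \eqref{bracket}, and it vanishes on $\A^0$.
\end{lemma}

\begin{proof}
Expand $\Delta_\psi\{[b],[b']\}$. The terms in which the two arrows chosen by $\Delta_\psi$ both come from $b$, or both from $b'$, add up to $\{\Delta_\psi[b],[b']\}+\{[b],\Delta_\psi[b']\}$. The remaining terms come from the decompositions
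$$b=b_1\,a\,c\,d\,b_2,\qquad b'=b_1'\,d^*c'a^*\,b_2',$$
where $a$ and $d$ are arrows. Each decomposition occurs twice, according to whether the bracket is taken at $d$ or at $a$. The two contributions are $[b_1b_2'][b_1'b_2]$ multiplied by $\epsilon(d)\epsilon(a)\psi(cc')$ and by $\epsilon(a)\epsilon(d^*)\psi(c'c)$, so they cancel. Finally, $\Delta_\psi$ kills the generators of $\A^0$, because $\psi(e_i)=0$.
\end{proof}

\begin{proposition}\label{trace}
There is a trace $\psi$ such that $\xi(f)=(\Delta_\psi f)(z)$ for all $f\in\A$.
\end{proposition}

\begin{proof}
We define $\psi$ one length at a time. For any trace $\psi$, the map $\xi'(f):=\xi(f)-(\Delta_\psi f)(z)$ is a derivation at $z$. It kills $\A^0\supset\A_{<1}$, by Lemmas~\ref{inR} and~\ref{cocycle}. Suppose that it kills $\A_{<\ell}$, where $\ell\ge1$. Then it kills $\mathfrak l_\ell$. By Lemma~\ref{lie}, there is a trace $\psi_\ell$, supported on the paths of length $\ell$, such that $\xi'(p_{\mu\nu})=\delta_{\mu\nu}\psi_\ell(p)$ for $|p|=\ell$. The derivation $\Delta_{\psi_\ell}$ takes the same values on these symbols and kills $\A_{<\ell}$. So replacing $\psi$ by $\psi+\psi_\ell$ makes $\xi'$ vanish on $\A_{<\ell+1}$.
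\end{proof}

\subsection{Vanishing of the trace}
Let $\psi$ be given by Proposition~\ref{trace}. It factors through $F/J$, where $J:=\{c\in F\mid\psi(cF)=0\}$ is a two-sided ideal.

A \emph{row} is a linear combination of paths $w_\mu p$, and a \emph{column} is a linear combination of paths $qv_\nu$, with $p,q$ in $\bar Q$. Let $\rho$ denote evaluation at a representative of $z$. Since $z$ is simple, $\rho$ maps the rows onto $V^*$ and the columns onto $V$. Let $K$ and $K'$ be the respective kernels. Define a bilinear map from rows and columns to $F$ by
$$\langle b,b'\rangle:=\sum_{b=b_1ac,\ \ b'=c'a^*b_2}\epsilon(a)\,\rho(b_1b_2)\;c'c .$$

\begin{lemma}\label{fd}
We have $\langle K,K'\rangle\subset J$, and $F/J$ is finite-dimensional.
\end{lemma}

\begin{proof}
Let $b\in K$ and $b'\in K'$. The function $bb'$ vanishes to second order at $z$, so $(\Delta_\psi[bb'])(z)=\xi([bb'])=0$. In \eqref{Delta}, the terms with both arrows in $b$ contain the factor $\rho(b')=0$, and those with both arrows in $b'$ contain $\rho(b)=0$. The other terms give $\psi(\langle b,b'\rangle)=0$. For $f\in F$ we have $bf\in K$, and $\langle bf,b'\rangle=\langle b,b'\rangle f$ because $\rho(b)=0$. Hence $\langle b,b'\rangle\in J$.

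Choose $\ell$ such that every path $p$ of length $\ell$ acts on $V$ in the same way as some combination $\tilde p$ of shorter paths with the same endpoints. Write a path of length $2\ell$ as $qp$ with $|p|=|q|=\ell$, and choose an index $\mu$ at its middle vertex. Then $J$ contains
$$\langle w_\mu(p-\tilde p),\,(q-\tilde q)v_\mu\rangle=qp+(\text{shorter paths}).$$
So $F/J$ is spanned by the paths of length less than $2\ell$.
\end{proof}

\begin{proposition}\label{zero}
The trace $\psi$ is zero.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{ext} to the left module $N=F/J$, with dimension vector $\beta$. For $b\in K$ and $n\in N$, define $\eta^{b,n}\in C$ by
$$\eta^{b,n}_{a^*}=\epsilon(a)\sum_{b=b_1ac}cn\otimes\rho(b_1).$$

\emph{The span of the $\eta^{b,n}$ contains $B'^{\perp}$.} An element $\eta'\in C'$ defines a block triangular representation of $\bar Q_\infty$ on $\hat V\oplus N$. In it, $b\cdot n=\Omega(\eta',\eta^{b,n})$. Suppose that this number vanishes for all $b\in K$ and $n\in N$. Then each $n$ defines a linear form on rows modulo $K$, that is, a vector $\varphi'(n)\in V$ with $b\cdot n=\rho(b)\varphi'(n)$ for every row $b$. Applying this identity to the rows $w_\mu$ and $ba$ gives $\eta'_a=a\varphi'-\varphi'a$. So $\eta'\in B'$, as required.

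\emph{Each $\eta=\eta^{b,n}$ lies in $B$.} Consider the block triangular representation on $\hat V\oplus N$ defined by $\eta$, and let $1$ be the basis vector at $\infty$. For a column $b'$, the $N$-component of $b'\cdot1$ is
$$\sum_{b'=c'a^*b_2}c'\,\eta_{a^*}\rho(b_2)=\langle b,b'\rangle\,n .$$
By Lemma~\ref{fd} it vanishes for $b'\in K'$. So it equals $\varphi(\rho(b'))$ for a graded map $\varphi:V\to N$. Applying this to the columns $v_\nu$ and $ab'$ gives $\eta_a=\varphi a-a\varphi$.

Thus $B'^\perp\subset B$, and Lemma~\ref{ext} gives $(\alpha,\beta)\ge0$. By \eqref{dominant}, equality holds. Consequently $B'^\perp=B$, and $\beta$ is supported on $I_0:=\{i\in I\mid(\alpha,\gamma_i)=0\}$. For $i\in I_0$ we have
$$2\alpha_i-\sum_{a\in\bar Q,\ h(a)=i}\alpha_{t(a)}=\dim W_i>0 .$$
Hence $\alpha_i>0$, and the full subquiver $Q_0$ on $I_0$ has no loops. Moreover, the Cartan matrix of $Q_0$ maps the positive vector $\alpha|_{I_0}$ to a positive vector. So $Q_0$ is a union of Dynkin quivers \cite[Theorem 4.3]{K}. By the second part of Lemma~\ref{ext}, the algebra $F/J$ is a quotient of $\Pi^\tau(Q_0)$.

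In characteristic zero, the preprojective algebra $\Pi^0$ of a Dynkin quiver is spanned by commutators and the $e_i$ (\cite{MOV}; see also \cite[Section 2]{EE}). The associated graded algebra of $\Pi^\tau(Q_0)$ is a quotient of $\Pi^0(Q_0)$, so $\Pi^\tau(Q_0)$ has the same property. Therefore $\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
By Propositions~\ref{trace} and~\ref{zero}, the vector $\xi$ kills every function $w_\mu pv_\nu$. Lift $\xi$ to a representation over the dual numbers. By Nakayama's lemma, the columns and the rows still span the deformed space $V$ and its dual. The deformed representation is therefore recovered as the module of columns modulo those that pair to zero with all rows. This pairing is given by the functions $w_\mu pv_\nu$, which are not deformed. So the deformation is trivial, and $\xi=0$.
\end{proof}

\begin{remark}
Some hypothesis on $W$ is needed even in type $A$. Take $Q=A_3$, $\dim V=(1,2,1)$, $\dim W=(0,2,0)$ and generic $\tau$. The quiver variety has dimension four. The one-way cycles are the powers of $w_1v_2$ and of $w_2v_1$. So each $G(Q,W)$-orbit lies in an orbit of $\mathrm{PGL}(W)$, which has dimension at most three.
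\end{remark}

\end{document}
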